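\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}

\title{\bf Cluster Factorization of Landau Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hollering, Mazzucchelli, Parisi and Sturmfels conjectured that the LS discriminant of an outerplanar Landau diagram, with a massless corner at every loop, is a product of cluster variables. They proved this for trees. We decide the question for all outerplanar graphs, on each component of the incidence variety. The factorization holds if and only if the leading singularities are rational, and we give a graph-theoretic criterion for this to happen. Thus the conjecture is true for all rational diagrams and false for all others. The proofs use Demazure weaves and reduction modulo primes.
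\end{abstract}

\section{Introduction}

Many singularities of scattering amplitudes in planar $\mathcal N=4$ super Yang--Mills theory are cluster variables of the Grassmannian $\Gr(4,n)$ \cite{GGSVV}. Landau analysis locates singularities without evaluating any integral, so it is a natural place to look for the reason. In momentum twistors, a Landau diagram asks for $\ell$ lines in $\PP^3$ that meet each other according to a graph $G$ and that also meet given external lines. The solutions are the \emph{leading singularities}. The \emph{LS discriminant} detects their collisions.

Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS,HMPS2} developed this theory. They studied the regime in which two of the external lines at each vertex of $G$ intersect. When $G$ is a tree, they proved that the LS discriminant is a product of cluster variables \cite[Theorem 12.6]{HMPS}. They also verified this for the two components of the triangle. Their Cluster Factorization Conjecture \cite[Conjecture 12.7]{HMPS} is stated for all outerplanar graphs and is aimed at the diagrams with rational solutions. They ask which diagrams these are \cite[Section 13, item 9]{HMPS}.

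We settle the conjecture and answer that question in this regime. Theorem \ref{thm:main} says that, on every irreducible component of the incidence variety, three properties are equivalent:
\begin{itemize}
\item \emph{cluster factorization}: the LS discriminant is a product of cluster variables;
\item \emph{rationality}: all leading singularities are rational functions of the external data;
\item \emph{combinatorics}: the strong components of a certain orientation of $G$ contain no face with four or more sides, and no triangle surrounded by three triangles of the other color.
\end{itemize}
Consequently, the conjecture holds for every rational diagram. Without that hypothesis it fails, already for the $4$-cycle.

The proof for trees in \cite{HMPS} determines one line at a time, using the promotion maps of \cite{VRC}. In general, many lines must be found simultaneously, and we use the braid varieties of Casals et al.~\cite{CGGLSS} instead. Special cases of our rationality criterion appear in \cite[Example 8.5, Theorems 8.6 and 8.8]{HMPS}. Lam, Li and Zaffalon \cite{LLZ} recently expressed Chow--Lam forms of certain plabic trees, and Hurwitz--Lam forms of certain unicyclic graphs, by web invariants. The idea of solving a Schubert problem of multiplicity one by sums and intersections of subspaces goes back to Bercovici et al.~\cite{BCDLT}.

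The article is organized as follows. Section \ref{sec:map} states the main theorem and counts solutions in every characteristic. Section \ref{sec:rat} shows that the two forbidden configurations force irrational solutions. Section \ref{sec:tori} introduces moves on sequences of subspaces and proves that they are regular on a cluster torus. In Section \ref{sec:rec} we construct the leading singularities by these moves. Section \ref{sec:cluster} derives the cluster factorization and its converse. Section \ref{sec:future} records what remains open.

\section{Orientations and the Landau Map}\label{sec:map}

Fix an outerplanar graph $G$ on $[\ell]$ with $|G|$ edges, and integers $u_v\ge2$ with sum $d=4\ell-|G|$. The graph $G_u$ has $u_v$ pendant edges at the vertex $v$. It is drawn in a disk, with the pendant vertices on the boundary. The graph $H_u^\triangle$ joins two consecutive pendant vertices at each $v$. Our Landau diagram is $\mathcal L=G_u\cup H_u^\triangle$.

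The external lines $\bM_z$ come from a $4\times n$ matrix $z$, where $n=2d-\ell$. Its columns are cut into consecutive blocks. A block $z_az_{a+1}$ spans a \emph{single line}. A block $z_{a-1}z_az_{a+1}$ gives the incident lines $z_{a-1}z_a$ and $z_az_{a+1}$ at a vertex $v$. These meet in the point $p_v=z_a$ and span a plane $P_v$. We move $v$ to the position of this block on the boundary. The edges of $G$ and the edges to single lines are then noncrossing chords. We identify subspaces of $\CC^4$ and of $\PP^3$.

The incidence variety $V_G\subset\Gr(2,4)^\ell$ consists of all $\bL$ such that $L_v$ meets $L_w$ for $vw\in G$. It has one component $V_\sigma$ for each coloring $\sigma$ of the triangles of $G$ \cite[Theorem 3.2]{HMPS}. Here black stands for concurrent and white for coplanar. The pairs $(\bL,\bM)\in V_\sigma\times\Gr(2,4)^d$ with the incidences of $G_u$ form an irreducible variety. The \emph{Landau map} $\psi_\sigma$ projects it to $\Gr(2,4)^d$, with degree $\gamma_\sigma$. By Stein factorization, a fiber has at most $\gamma_\sigma$ connected components, and
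\begin{equation}\label{eq:stein}
\text{if a fiber has $\gamma_\sigma$ isolated points, then $\psi_\sigma$ is finite and \'etale nearby.}
\end{equation}
The LS discriminant of $V_\sigma$ defines the union of the hypersurfaces over which $\psi_\sigma$ is not finite and \'etale. We keep all these hypersurfaces, including those treated as extraneous in \cite[Section 5]{HMPS}. We write $\Delta_\sigma(z)$ for the value of the LS discriminant at $\bM_z$. This is a polynomial in the Pl\"ucker coordinates of $z$. Collisions between different components are left out, since their equations are known not to be cluster variables in general \cite[Section 12]{HMPS}. Frozen variables count as cluster variables.

An orientation of $G$ is \emph{admissible} if each vertex $v$ has indegree $4-u_v$. Let $N$ be the number of these orientations. By B\'ezout's theorem, the LS degree $\sum_\sigma\gamma_\sigma$ equals $2^\ell N$, so we assume $N\ge1$. Two admissible orientations differ by reversing directed cycles, as in \cite{Felsner}. Hence they have the same \emph{strong components}.

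The faces of $G$ are its chordless cycles. A face is \emph{long} if it has at least four sides. A \emph{sun} of $\sigma$ is a triangle together with three triangles of the other color, one on each of its sides.

\begin{theorem}\label{thm:main}
For every coloring $\sigma$, the polynomial $\Delta_\sigma(z)$ is nonzero, and the following are equivalent:
\begin{itemize}
\item[(a)] Up to a constant, $\Delta_\sigma(z)$ is a product of cluster variables of $\Gr(4,n)$.
\item[(b)] All points of the fiber $\psi_\sigma^{-1}(\bM_z)$ are rational functions of $z$.
\item[(c)] No strong component contains a long face or a sun of $\sigma$.
\end{itemize}
\end{theorem}

Applying this to all colorings at once gives the classification of rational diagrams.

\begin{corollary}\label{cor:main}
The product $\prod_\sigma\Delta_\sigma(z)$ factors into cluster variables if and only if $\mathcal L$ is rational. This holds if and only if every maximal $2$-connected subgraph of every strong component is a triangulated polygon whose dual tree is a path.
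\end{corollary}

We shall need \cite[Theorem 3.2]{HMPS} in all characteristics, so we include a proof.

\begin{lemma}\label{lem:VG}
Over any algebraically closed field, $V_G$ is generically reduced of pure dimension $d$, with one component $V_\sigma$ for each coloring. At a general point of $V_\sigma$, adjacent lines are distinct and each triangle has only one color.
\end{lemma}

\begin{proof}
Every component has dimension at least $d$. Contracting an edge $vw$ gives an outerplanar graph with $\ell-1$ vertices and at least $|G|-3$ edges. By induction, the locus $L_v=L_w$ has dimension less than $d$. So we may assume that adjacent lines are distinct.

We build $G$ by adding isolated vertices, leaves, and paths that form a new face with an existing edge $ij$. The group ${\rm GL}(4)$ is transitive on pairs of distinct incident lines, so each step gives a fiber bundle. For an isolated vertex or a leaf, the fiber is irreducible. For a triangle it has two components, one of each color. For a long face we choose the new lines in order. The last one must meet two given lines, which are skew in general. They meet in codimension at least $1$ and coincide in codimension at least $3$, and the last line then has $2$ or $3$ parameters respectively. These loci yield no component, so the fiber is irreducible. In each step, the new equations have independent differentials at a general point.
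\end{proof}

A line meets the two incident external lines at $v$ if and only if it contains $p_v$ or lies in $P_v$. We call the vertex $v$ black in the first case and white in the second. These colors form the \emph{type} $\tau$ of a solution. For fixed $\tau$, each $L_v$ ranges over a plane $\PP^2$. We obtain a square system on $(\PP^2)^\ell$, with a bilinear equation for each edge of $G$ and a linear equation for each single line.

A \emph{region} of $\sigma$ is a maximal polygon made of triangles of one color. An orientation is \emph{compatible} with $(\sigma,\tau)$ if no vertex receives two edges of a region whose color differs from its own. Two edges lie in at most one common region. Hence, given $\sigma$ and an admissible orientation, a compatible $\tau$ always exists.

\begin{proposition}\label{prop:count}
Over any algebraically closed field, a generic $z$ has exactly $N$ solutions of each type, and they are all simple. A solution with colors $(\sigma,\tau)$ exists if and only if some admissible orientation is compatible with $(\sigma,\tau)$.
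\end{proposition}

\begin{proof}
Let $\mathcal X_{\sigma,\tau}$ be the variety of pairs $(\bL,z)$, where the blocks of $z$ have full rank and $\bL\in V_\sigma$ is a solution of type $\tau$. It is a bundle over $V_\sigma$ with irreducible fibers of dimension $4n-d$. So it is irreducible of dimension $4n$. Hence a generic $z$ has finitely many solutions, each of which is a generic point of some $\mathcal X_{\sigma,\tau}$. For each $\tau$, the B\'ezout number is $N$.

We claim that the Jacobian determinant $J$ is nonzero on $\mathcal X_{\sigma,\tau}$ if and only if a compatible admissible orientation exists. Let $T_v$ be the tangent plane to $\PP^2$ at $L_v$. The equation of an edge $e=vw$ has differential $\kappa_{v,e}+\kappa_{w,e}$, with $\kappa_{v,e}\in T_v^*$. The direction of $\kappa_{v,e}$ records the plane $L_v+L_w$ if $v$ is black, and the point $L_v\cap L_w$ if $v$ is white. Therefore two edges of a triangle have proportional covectors at $v$ whenever $v$ and the triangle differ in color. The single lines give generic covectors.

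Apart from these proportionalities, the $\kappa_{v,e}$ are generic, up to the groups ${\rm GL}(T_v)$ and scaling of the equations. To see this, build $G$ as in Lemma \ref{lem:VG}. For a new leaf or face, the new directions at the old vertices can be chosen freely and independently, unless a proportionality prescribes them. Scaling the new equations adjusts the lengths of these covectors. At a new vertex $k$ the covectors are linearly independent, so ${\rm GL}(T_k)$ makes them generic. The one exception is the apex $k$ of a triangle of the other color, where the ratio of two proportional covectors is an invariant. Say $k$ is white and the triangle $ijk$ is black. This ratio is a nonconstant function of the plane $P_k\supset L_k$, since it has a zero at $L_i+L_k$ and a pole at $L_j+L_k$. So it is generic too.

Laplace expansion writes $J$ as a sum over admissible orientations. Each term is a product of $2\times2$ determinants, one at each vertex. For generic covectors, the term is nonzero exactly when the orientation is compatible. No cancellation occurs, because the $\kappa_{v,e}$ can be scaled independently. This proves the claim.

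If $J\ne0$, then $\mathcal X_{\sigma,\tau}$ dominates the space of matrices and gives simple solutions. Suppose that $J=0$. In characteristic zero, generic smoothness shows that some primitive polynomial in $\ZZ[z]$ vanishes on $\mathcal X_{\sigma,\tau}$. By Lemma \ref{lem:VG}, a general point of $\mathcal X_{\sigma,\tau}$ in characteristic $p$ lifts to characteristic zero. So the same polynomial vanishes there, and $\mathcal X_{\sigma,\tau}$ is never dominant.
\end{proof}

These $2^\ell N$ solutions are also simple in $\Gr(2,4)^\ell$, since the two external equations at $v$ are transverse unless $p_v\in L_v\subset P_v$. Hence exactly $\gamma_\sigma$ of them lie on $V_\sigma$, and $\Delta_\sigma(z)\ne0$. Solutions with the same $(\sigma,\tau)$ are Galois conjugate over $\CC(z)$. Thus (b) holds if and only if the solutions on $V_\sigma$ have distinct types.

\section{Rationality}\label{sec:rat}

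A \emph{plate} of $G$ is a maximal polygon made of triangles, or an edge that lies in no triangle. The plates partition the edges, and a plate with $k$ vertices has $2k-3$ edges. The dual graph of the faces is a forest, so the sides of a long face lie in distinct plates.

\begin{proposition}\label{prop:bc}
In Theorem \ref{thm:main}, (b) implies (c).
\end{proposition}

\begin{proof}
Suppose first that a strong component contains a long face. Its cycle space is spanned by directed cycles, and the faces are linearly independent. Hence some directed cycle lies in no plate. Among all admissible orientations, take a shortest such cycle $C$. A chord would split $C$ into two shorter cycles. One of these is directed, and the other becomes directed when the first is reversed. Both would lie in the plate of the chord, which is impossible. Thus $C$ is a long face.

Let $o$ be this orientation, and let $o'$ arise by reversing $C$. At a vertex of $C$, the two sides of $C$ lie in different plates. So at most one of $o,o'$ restricts the color of that vertex, and some $\tau$ is compatible with both. For a plate $B$, let $W_B\subset\prod_{v\in B}\PP^2$ be the threefold of configurations with colors $(\sigma,\tau)$. In terms of the hyperplane classes $t_v$, the number of solutions with colors $(\sigma,\tau)$ is the coefficient of $\prod_vt_v^{4-u_v}$ in $\prod_B[W_B]$. Each $[W_B]$ has nonnegative coefficients. By Proposition \ref{prop:count} for the graph $B$, the monomials given by the indegrees of $o$ and of $o'$ on $B$ occur in $[W_B]$. These monomials differ when $B$ contains a side of $C$. So there are at least two such solutions, and (b) fails.

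Now suppose that a strong component has no long face but contains a sun. By duality, we may take its central triangle $123$ to be black. Let $B$ be its plate. For a side $e$ of $123$, let $B_e$ be the set of vertices of $B$ strictly beyond $e$. The vertex of the sun in $B_e$ has a directed path to an end of $e$. A shortest such path stays in $B$, since it encloses no long face. Exactly $2|B_e|$ edges of $B$ touch $B_e$, and one of them leaves $B_e$. So some $v_e\in B_e$ has indegree less than $2$ in $B$. As $B$ has $2k-3$ edges on $k$ vertices, the three vertices $v_e$ have indegree $1$ in $B$, and all others have indegree $2$.

We reorient $B$ with the same indegrees. Orient $123$ cyclically. Grow $B$ outward from $123$ by triangles, directing both new edges into the new vertex. Then reverse a directed path from an end of $e$ to $v_e$, for each $e$, using three different ends. Let $m_e$ be the last vertex of this path in the white region next to $e$. After the reversal, $m_e$ receives only one edge of that region. So there is a compatible $\tau$ in which $1,2,3$ are white and the three vertices $m_e$ are black.

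Proposition \ref{prop:count} gives a solution with these colors. Its lines $L_i\subset P_i$, for $i=1,2,3$, pass through $q=P_1\cap P_2\cap P_3$. The plane spanned by the two lines of a side $e$ contains $p_{m_e}$. After projecting from $q$, this is the classical problem of inscribing a triangle in three lines, with its sides through three points. Take the $P_i$ as coordinate lines and write
\[
L_1=(0:1:-\xi_1),\qquad L_2=(-\xi_2:0:1),\qquad L_3=(1:-\xi_3:0).
\]
The conditions read $\xi_{i+1}=a_i/(\xi_i+b_i)$, with indices modulo $3$. Here $(a_i,b_i)$ are affine coordinates of the three points, so $\CC(z)$ is purely transcendental over $\CC(a,b)$. Eliminating $\xi_2,\xi_3$ gives a quadratic equation for $\xi_1$. Its discriminant specializes to $4a_1a_2a_3$ at $b=0$, so it is not a square. Again (b) fails.
\end{proof}

\section{Cluster Tori}\label{sec:tori}

By a \emph{cluster variety} we mean an affine variety whose coordinate ring is a factorial cluster algebra of full rank, with the frozen variables inverted. Its mutable cluster variables are pairwise non-associate primes, and its units are frozen monomials \cite{GLS}. Each cluster defines an open \emph{cluster torus}. Since the units on a torus are monomials,
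\begin{equation}\label{eq:miss}
\text{an irreducible function with no zero on some cluster torus is a cluster variable.}
\end{equation}
Comparing ranks of unit groups also shows that two nested open tori are equal. We use the theorem of Cao and Li \cite{CL} that the clusters containing given cluster variables are connected by mutations that keep these variables.

\begin{lemma}\label{lem:transfer}
Let $X,X'$ be cluster varieties, let $U\subseteq X'$ be the complement of a possibly empty hypersurface, and let $T$ be a torus. Let $\iota:U\times T\to X$ be an open embedding. If $\iota(T_0\times T)$ is a cluster torus for one cluster torus $T_0\subseteq U$, then the same holds for all cluster tori in $U$.
\end{lemma}

\begin{proof}
The complement of $U$ is defined by some variables of $T_0$. By \cite{CL}, it suffices to treat a mutation $T_1\subseteq U$ of $T_0$. Put $Y_i=\iota(T_i\times T)$, and let $x_1,\dots,x_m$ be the cluster of $Y_0$. Since $Y_1\setminus Y_0$ is an irreducible hypersurface, exactly one variable, say $x_1$, has a zero on $Y_1$. The unit group of $Y_1$ has rank $m$, so it is generated by $x_2,\dots,x_m$ and one further prime $y$. Hence $\CC[Y_0]=R[x_1^{\pm1}]$ and $\CC[Y_1]=R[y^{\pm1}]$, where $R=\CC[x_2^{\pm1},\dots,x_m^{\pm1}]$.

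Let $x_1x_1'=f\in R$ be the exchange relation. It shows that $x_1$ is a unit in ${\rm Frac}(R)[y^{\pm1}]$. Therefore $y=cx_1^{\pm1}$ with $c\in R$. The exponent is $-1$, since $y$ has no zero on $Y_1$. Thus $y=(c/f)x_1'$, and $c/f\in R$ by the Laurent phenomenon. So $x_1'$ has no zero on $Y_1$. Hence $Y_1$ lies in the mutated torus, and equals it.
\end{proof}

A \emph{gallery} of type $\beta=s_{i_1}\cdots s_{i_r}$ is a sequence of complete flags $F_0,\dots,F_r$ in $\CC^4$, where $F_{t-1}$ and $F_t$ differ exactly in dimension $i_t$. The galleries of type $\beta$ between two fixed opposite flags form the \emph{braid variety} $X(\beta)$. Braid relations induce isomorphisms of braid varieties. A \emph{pinch} $s_is_i\to s_i$ deletes the middle flag, provided its two neighbors are distinct. It identifies an open subset of $X(\beta)$ with $X(\beta')\times\CC^*$. A \emph{Demazure weave} is a sequence of braid relations and pinches that ends in a reduced word. The locus where all its pinches are defined is a torus.

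The main theorem of \cite{CGGLSS} states that $\CC[X(\beta)]$ is a cluster algebra in which all these tori are cluster tori. It is factorial and of full rank; see \cite[Sections 5 and 8]{CGGLSS}. By Lemma \ref{lem:transfer}, the preimage of any cluster torus under a braid relation or a pinch is a cluster torus.

Let $\widehat\Gr$ be the affine cone over $\Gr(4,n)$ with the frozen minors inverted. This is a cluster variety \cite{Scott}. Start with the flag $(z_1,\,z_1z_2,\,z_1z_2z_3)$, and at each step shift the indices of one of its three subspaces by one. This gives a gallery of type
\[
\beta_n\;=\;s_1\cdot s_2s_1\cdot(s_3s_2s_1)^{n-3}.
\]
The frozen minors say that consecutive flags differ and that the two ends are opposite. Normalizing the ends gives $\widehat\Gr\simeq X(\beta_n)\times(\CC^*)^{n-3}$. The weave that reduces $\beta_n$ from left to right requires all flags from the seventh on to be opposite to the first. This inverts the minors $\langle123a\rangle$, $\langle12\,a\,a{+}1\rangle$ and $\langle1\,a\,a{+}1\,a{+}2\rangle$, which form the standard initial cluster. By Lemma \ref{lem:transfer}, all cluster tori of $X(\beta_n)$ give cluster tori of $\widehat\Gr$.

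We need one further operation. Put
\[
\alpha=(s_1s_2s_3s_3s_2s_1)^2\qquad\text{and}\qquad\alpha'=s_2s_3\,(s_1s_2s_2s_1)^2\,s_3s_2.
\]
A gallery of type $\alpha$ starting at $(p,\lambda,\Pi)$ amounts to planes $R,R'$ and points $p',p''$ with
\begin{equation}\label{eq:persp}
p,p'\notin R\qquad\text{and}\qquad p',p''\notin R'.
\end{equation}
Intersecting with $R$ and joining with $p'$ gives its middle flag $(p',\lambda',\Pi')$. Repeating this with $R'$ and $p''$ gives its last flag $(p'',\lambda'',\Pi'')$. A gallery of type $\alpha'$ amounts to a plane $Q\ni p$ with $\lambda\not\subset Q$, lines $a,a'$ and points $p',p''$ in $Q$ subject to the analogue of \eqref{eq:persp}, and a line $\lambda''\not\subset Q$ through $p''$.

\begin{lemma}\label{lem:plane}
Let $U\subset X(\beta_1\alpha\beta_2)$ be the locus where $\lambda,p',p''$ span $\PP^3$. Let $U'\subset X(\beta_1\alpha'\beta_2)$ be the locus where $p,p',p''$ are not collinear. Setting $Q=p+p'+p''$, $a=R\cap Q$ and $a'=R'\cap Q$ defines an isomorphism $U\to U'$. The preimage of every cluster torus in $U'$ is a cluster torus.
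\end{lemma}

\begin{proof}
The map keeps the two end flags of $\alpha$. To invert it, let $\lambda'=(p'+\lambda)\cap(p'+\lambda'')$. This is a line not in $Q$, because the two planes cut $Q$ in distinct lines. We recover $R=a+(\lambda\cap\lambda')$ and $R'=a'+(\lambda'\cap\lambda'')$.

By Lemma \ref{lem:transfer}, it suffices to match one pair of tori. We use weaves that first reduce $\alpha$ and $\alpha'$ to the same word of length six and then agree. On both tori, the end flags are opposite. For $\alpha$, begin by pinching the two factors $s_3s_3$. On the resulting torus $T$ we have $p'\notin\Pi$ and $p''\notin\Pi'$. Also $T\subseteq U$, since a plane containing $\lambda,p',p''$ would contain the skew lines $\lambda$ and $\lambda''$.

For $\alpha'$, pinch the two factors $s_2s_2$. This again requires $p'\notin\Pi$ and $p''\notin\Pi'$. Rewrite the middle part as $s_2s_1s_2s_2s_1s_2$ and pinch once more. This requires that $p,p',p''$ are not collinear. Rewrite the result as $s_2s_2s_1s_2s_2$. Its two pinches require $p''\notin\Pi$ and $p\notin\Pi''$, which hold for opposite ends. A word of length seven remains, and its pinch is always defined for opposite ends. So the torus $T'\subseteq U'$ of this weave contains the image of $T$. The two tori are therefore equal.
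\end{proof}

We now restate all this without galleries. A \emph{chain} is a set of nested subspaces of $\CC^4$ that depend rationally on $z$. It always contains $0$ and $\CC^4$, which we do not write. A \emph{list} is a finite sequence of chains. An \emph{initial list} has one chain for each block of $z$, namely the single line or the pair $(p_v,P_v)$. The blocks are read in cyclic order, starting anywhere. We allow three moves:
\begin{itemize}
\item[(E)] Erase a subspace or a chain, or write a chain twice in a row.
\item[(R)] Refine two adjacent chains by each other. That is, between consecutive members $A\subset B$ of either chain, insert $A+(B\cap C)$ for all members $C$ of the other.
\item[(P)] Given five consecutive chains $(p),(R),(p'),(R'),(p'')$ that satisfy \eqref{eq:persp}, put $Q=p+p'+p''$ and replace them by $(p,Q),(R\cap Q),(p',Q),(R'\cap Q),(p'',Q)$.
\end{itemize}
A move (P) must be \emph{certified} later on. This means that (R) is applied to chains containing $p$ and $p'$, and also to chains containing $p+p'$ and $p''$. We also allow the projective dual of (P).

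\begin{proposition}\label{prop:moves}
For any such sequence of moves from an initial list, there is a cluster torus of $\Gr(4,n)$ on which all subspaces that occur are regular. On this torus, $\dim(A\cap C)$ is constant whenever $A$ and $C$ belong to two chains to which (R) was applied.
\end{proposition}

\begin{proof}
Cyclic shifts permute the clusters, so we may assume that the list starts at $z_1$. We maintain a dominant rational map $\widehat\Gr\dashrightarrow X(\beta)$ such that the chains of the current list are contained, in order, in flags of the gallery. One flag may contain several chains. At first we take $\beta=\beta_n$. The move (E) needs no change.

We use the gate property of buildings \cite[Section 5.3]{AB}. Let ${\rm proj}_\Phi F$ be the complete flag obtained by refining a chain $\Phi$ by a complete flag $F$. It lies on a minimal gallery from $F$ to any flag that contains $\Phi$.

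For (R), let $F\supseteq\Phi$ and $F'\supseteq\Psi$ contain the two chains. Braid relations and pinches turn the part from $F$ to $F'$ into any minimal gallery with these ends. Choose one that passes through $F_1={\rm proj}_\Phi F'$ and then through ${\rm proj}_\Psi F_1$. These two flags contain the refined chains. Since the gallery between $F$ and $F'$ is now minimal, their relative position is constant on the new braid variety.

For (P), start at the flag containing $p$. In the same way, make the gallery pass through its successive projections to $(R)$, $(p')$, $(R')$ and $(p'')$. By \eqref{eq:persp}, this creates a part of type $\alpha$. Now apply the map in Lemma \ref{lem:plane}.

Finally, choose a cluster torus in the last braid variety and pull it back step by step. When we reach a move (P), its certificate shows that the current torus lies in $U'$. So each preimage is again a cluster torus.
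\end{proof}

\begin{example}[$\ell=1$]
For the three-mass box, start with $(p,P),(M),(M')$ and pass to $(p,P),(p),(M),(M')$. Refine the second chain by $M$, erase $M$, and refine by $M'$. This produces the black solution $L=p+((p+M)\cap M')$. One more refinement shows that $L\not\subset P$ on a cluster torus. By \eqref{eq:miss}, the equation for $L\subset P$ factors into cluster variables, as in \cite[Example 12.1]{HMPS}.
\end{example}

\section{Recursive Constructions}\label{sec:rec}

Assume (c). Fix a matrix $z$ whose entries are algebraically independent over $\QQ$, and fix a solution $\bL\in V_\sigma$ of type $\tau$. Since $(\bL,z)$ is generic in $\mathcal X_{\sigma,\tau}$, no line adjacent in $G$ to a black vertex $v$ contains $p_v$. Likewise, no line adjacent in $G$ to a white vertex $v$ lies in $P_v$.

\begin{theorem}\label{thm:construct}
For each vertex $r$, the moves turn an initial list into $(p_r,P_r),(L_r)$.
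\end{theorem}

We record partial knowledge of a subspace $X$ by a \emph{window} $[A,B]$. This is the set of subspaces of dimension $\dim X$ between two constructed subspaces $A\subseteq X\subseteq B$. If one bound equals $X$, then we set both equal to $X$ and call $X$ \emph{known}. The line $L_v$ starts with the window $[p_v,\CC^4]$ if $v$ is black, and $[0,P_v]$ if $v$ is white. Its chain consists of its current bounds together with $p_v$ or $P_v$, respectively. All our windows satisfy $\dim X/A\le1$ or $\dim B/X\le1$.

Let $X\subset Y$ with $\dim Y=\dim X+1$ have windows $[A,B]$ and $[A',B']$. We call this pair \emph{saturated} if $A\subseteq A'$ and $B\subseteq B'$, and moreover
\[
Y\subseteq A'+B\ \Longrightarrow\ B'=A'+B,\qquad\qquad A'\cap B\subseteq X\ \Longrightarrow\ A=A'\cap B.
\]
If the two chains are adjacent and one of these conditions fails, then (R) shrinks a window.

\begin{lemma}\label{lem:edge}
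For a saturated pair, every $Y'$ near $Y$ in its window contains some $X'$ near $X$ in its window. Dually, every such $X'$ lies in some such $Y'$.
\end{lemma}

\begin{proof}
If $X$ is known, then $X\subseteq A'\subseteq Y'$. Otherwise we show that $Y+B=B'$. This suffices, because $Y'\cap B$ then varies continuously and contains $A$. If $Y\subseteq A'+B$, then saturation gives the claim. If not, then $A'\subseteq X$ and $Y\not\subseteq B$. The first fact gives $A'=A\subsetneq X$. So $\dim Y/A'\ge2$, and hence $\dim B'/Y\le1$. The second fact gives $Y\cap B=X\ne B$. Thus $Y+B=B'$.
\end{proof}

A \emph{path} is a sequence of subspaces with windows, in which consecutive terms are nested and differ by one in dimension. It is stored as the list of its chains. Finitely many refinements saturate all its consecutive pairs. Then, by Lemma \ref{lem:edge}, a small deformation of one term inside its window extends to the whole path.

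Consider a strong component $S$, and suppose that all lines with an edge into $S$ are known. These include the single lines at $S$. Let $\Gamma$ be the graph induced on $S$, with one leaf for each edge entering $S$. The leaf carries the known line. Suppose that the chains of the vertices of $\Gamma$ are consecutive in the list, in an order for which the edges are noncrossing arcs. We write $[i,j]$ for an interval of vertices, and we take regions inside $\Gamma$.

For an edge $ij$, a path from $L_i$ to $L_j$ \emph{lifts} if each of its small deformations within the windows has the same end lines as some small deformation of the solution on $[i,j]$. Shrinking windows preserves this property. The edge is \emph{special} if the region beneath it is a single triangle and both other sides of that triangle have regions beneath them.

\begin{lemma}\label{lem:path}
Let $ij$ be the top edge of a region, or an edge with no triangle beneath it. The moves turn the list on $[i,j]$ into a path from $L_i$ to $L_j$ that lifts. Unless $ij$ is special, this path is $L_i,X,L_j$, where $X=L_i\cap L_j$ above a black region and $X=L_i+L_j$ above a white region. If there is no triangle, we may use either $X$, with the window $[0,\CC^4]$.
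\end{lemma}

\begin{proof}
We use induction on the size of $[i,j]$. Suppose first that no triangle lies beneath $ij$. Then no face does, by (c). Removing $ij$ splits $[i,j]$ into two connected intervals. In each of them, concatenate the paths of the outermost edges and saturate. Then erase everything except the chains of $i$ and $j$. The result lifts by Lemma \ref{lem:edge}.

Now let a region lie beneath $ij$. By duality we take it to be black, with common point $q$ and vertices $i=k_0<k_1<\dots<k_{m+1}=j$. Each lower side has a white region or no triangle beneath it. None of these sides is special, since $S$ contains no sun. By induction we obtain a path
\begin{equation}\label{eq:lower}
L_{k_0},\ Y_1,\ L_{k_1},\ Y_2,\ \dots,\ Y_{m+1},\ L_{k_{m+1}}
\end{equation}
in which the $Y_t$ are planes. Saturate it. Write $[A_k,B_k]$ for the window of $L_k$, and $C_t$ for the lower bound of $Y_t$. Call an inner vertex $k\in\{k_1,\dots,k_m\}$ \emph{pinned} if $A_k\not\subseteq q$. In that case choose a point $x_k\ne q$ of $A_k$. An inner vertex that is not pinned is white, and it has $B_k=P_k$.

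\smallskip
\emph{Case 1: some inner vertex is pinned, or some lower side has no triangle beneath it, or some $C_t$ lies in one of its two adjacent lines.}

Give $q$ the window $[q,q]$ if some inner $A_k$ equals $q$. Otherwise give it the upper bound $B_{k_1}\cap\dots\cap B_{k_m}$, which (R) constructs once the chains of the $Y_t$ are erased. We claim that $L_i,q,L_j$ lifts.

Let $L_i',q',L_j'$ be a small deformation. We extend it along \eqref{eq:lower} by lines through $q'$, starting from the left. Given $L'_{k_{t-1}}$, choose $Y_t'\supset L'_{k_{t-1}}$ by Lemma \ref{lem:edge}. If $k=k_t$ is pinned, put $L_k'=x_k+q'$. This lies in $Y_t'$, because $x_k\in C_t$. If $k$ is not pinned, put $L_k'=Y_t'\cap P_k$. In both cases $L_k'$ contains $q'$ and lies in its window. The same procedure works from the right.

If there is a pinned vertex, we extend from both ends up to that vertex, where the two choices agree. Otherwise we extend from both ends up to the side named in the hypothesis. The two lines there meet in $q'$. If no triangle lies beneath that side, nothing more is required. If $C_t$ lies in an adjacent line $L_k$, then $C_t=A_k$ by saturation, so the plane spanned by the two lines contains $C_t$. The paths of all lower sides lift by induction, and the claim follows.

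\smallskip
\emph{Case 2: none of these holds.}

All inner vertices are white. For a white vertex $k$ adjacent to $Y_t$ we have $C_t\cap B_k\subseteq Y_t\cap P_k=L_k$. So saturation gives
\begin{equation}\label{eq:sat}
A_k\,=\,C_t\cap B_k.
\end{equation}
Suppose that $i$ is black. Then $p_i\in C_1\not\subseteq L_i$, so $\dim C_1\ge2$. By \eqref{eq:sat}, the nonzero space $C_1\cap P_{k_1}$ is contained in $q$. So $C_1$ is the line $p_i+q=L_i$, a contradiction. Hence $i$ is white, and so is $j$. Four of the planes $P_v$ have no common point. Thus $m=1$, the edge $ij$ is special, and $q=P_i\cap P_k\cap P_j$ for $k=k_1$.

If $A_k=q$, then \eqref{eq:sat} shows that $A_i$ and $A_j$ contain $q$. If $A_k=0$, then $C_1$ and $C_2$ are points outside $P_k$. Since they are not on the adjacent lines, we have $C_1\notin P_i$, $C_2\notin P_j$ and $A_i=A_j=0$. The list now reads $(P_i),(C_1),(P_k),(C_2),(P_j)$. The dual move (P) adds $q$ to all five lower bounds. In either case, the windows force $L_i'$ and $L_j'$ to meet in $q$. So the path \eqref{eq:lower} itself lifts, and we keep it.

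We certify this move (P) just before the inner terms of \eqref{eq:lower} are eventually erased. At that time we erase the chains of $Y_1$ and $Y_2$ and reduce the chain of $k$ to $(P_k)$. Then we refine it by the chain of $i$ and by the chain of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
Take the initial list that starts at $r$, and keep a spare copy of $(p_r,P_r)$ on the far left. Direct the edges of the single lines into $G$. Erase all vertices and single lines that have no directed path to $r$. We treat the remaining strong components in topological order. At each stage, the list contains the untreated vertices and those known lines that have an edge to an untreated vertex, in their original order.

Let $S$ be the next component. Let $S^+$ consist of $S$ and the known lines with an edge into $S$, and let $ij$ be an edge with head in $S$. No untreated vertex outside $S$ lies strictly beneath $ij$. Indeed, its directed path to $r$ would pass through $i$ or $j$, so it would precede $S$. Hence nothing beneath $ij$ has an edge to a later component. These edges connect $S^+$, so its chains are consecutive in the list. A known line of $S^+$ that is needed later must be first or last in $S^+$, and we keep a spare copy of it on the outside. We then repeat each known line once for each of its edges into $S$. This produces the graph $\Gamma$, with noncrossing arcs.

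Apply Lemma \ref{lem:path} to the outermost edges of $\Gamma$, concatenate the paths, and saturate. The Jacobian matrix in Proposition \ref{prop:count} is invertible and block triangular with respect to the strong components. So the solution on $S$ is isolated when the known lines are fixed. By Lemma \ref{lem:edge} and the lifting property, every vertex of $\Gamma$ that lies beneath no edge is now known. These include all vertices needed later. We erase the rest and continue. The last component contains $r$, which lies beneath no edge.
\end{proof}

\section{Cluster Variables}\label{sec:cluster}

We first prove the conjectured factorization.

\begin{proposition}\label{prop:ca}
In Theorem \ref{thm:main}, (c) implies (a) and (b).
\end{proposition}

\begin{proof}
Theorem \ref{thm:construct} expresses each line of each solution by sums and intersections. This gives (b). In particular, the $\gamma_\sigma$ solutions have distinct types.

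Suppose that an irreducible factor $f$ of $\Delta_\sigma(z)$ is not a cluster variable. By \eqref{eq:miss}, the hypersurface $f=0$ meets every cluster torus. Let $z^0$ be a general point on it. Its blocks have full rank, since this fails only in codimension at least two. For each solution and each vertex $r$, apply (R) to the list in Theorem \ref{thm:construct}, and use Proposition \ref{prop:moves}. We find that the solution is regular at $z^0$, and that only one of the conditions $p_r\in L_r$ and $L_r\subset P_r$ holds there. Thus we obtain $\gamma_\sigma$ distinct points in the fiber of $\psi_\sigma$ over $\bM_{z^0}$.

Near the point of type $\tau$, this fiber is contained in $\mathcal X_{\sigma,\tau}$. That variety is irreducible and generically finite over the space of matrices. So its fibers are finite outside a set of codimension two. Hence our $\gamma_\sigma$ points are isolated. By \eqref{eq:stein} we have $\Delta_\sigma(z^0)\ne0$, a contradiction.
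\end{proof}

For the converse we must exclude infinitely many cluster variables, which have not been classified. The argument is arithmetic. Its simplest instance is Stickelberger's observation that a discriminant is a square modulo $4$.

\begin{lemma}\label{lem:modp}
The cluster variables of $\Gr(4,n)$ lie in $\ZZ[z]$. Modulo any prime, they are irreducible and pairwise non-proportional.
\end{lemma}

\begin{proof}
Each cluster variable is an integer Laurent polynomial in each cluster, with no frozen variable in the denominator \cite[Section 3.3]{FWZ}. For the initial cluster of minors, Gauss' lemma gives the first claim. By \cite[Theorem 1.7]{DWZ}, each $F$-polynomial has constant term $1$ and a unique highest term, with coefficient $1$. The exchange matrix has full rank. So the expansion of a cluster variable in a cluster that does not contain it has two distinct terms with coefficient $1$.

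Now reduce modulo $p$. The initial minors generate the field of Pl\"ucker coordinates, so they stay algebraically independent. Hence all cluster variables stay nonzero. Then every cluster generates that field and stays independent. The two terms above show that distinct cluster variables are not proportional.

For irreducibility we follow \cite{GLS}. A factor of a cluster variable $x$ in $\overline{\mathbb F}_p[z]$ is ${\rm SL}(4)$-invariant. So it is a polynomial in the minors, and hence Laurent in every cluster. In a cluster containing $x$ it must be a Laurent monomial. Its exponents are nonnegative, because it is Laurent in the adjacent clusters and polynomial in the frozen variables. The same holds for the complementary factor. So one of the two is constant.
\end{proof}

We use Abhyankar's lemma in the following form \cite[Expos\'e XIII, Proposition 5.2]{SGA1}. Let $\mathcal O$ be a regular local ring of residue characteristic $p$, and let $x$ be part of a regular system of parameters. If a finite \'etale cover of ${\rm Spec}\,\mathcal O[1/x]$ is tamely ramified along $x=0$, then its ramification indices there are prime to $p$.

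\begin{proposition}\label{prop:ab}
In Theorem \ref{thm:main}, (a) implies (b).
\end{proposition}

\begin{proof}
Let $E$ be the Galois extension of $\QQ(z)$ generated by the solutions on $V_\sigma$. We examine its ramification at the height one primes of $\ZZ[z]$. By purity of the branch locus, the normalization of $\Gr(2,4)^d$ in the source of $\psi_\sigma$ is \'etale away from the LS discriminant. Pulling back along $z\mapsto\bM_z$, we see that $E$ is unramified at every nonconstant irreducible polynomial that does not divide $\Delta_\sigma(z)$. It is also unramified at every prime number $p$, because all generic solutions in characteristic $p$ are simple by Proposition \ref{prop:count}. So, by (a), the field $E$ ramifies only at cluster variables.

Suppose that $E$ has ramification index $e>1$ at a cluster variable $x$. Choose a prime $p$ that divides $e$. By Lemma \ref{lem:modp}, the ideal $(p,x)$ is prime and contains no other cluster variable. The localization $\mathcal O$ of $\ZZ[z]$ at this ideal is regular, with parameters $p$ and $x$. The field $E$ defines a finite \'etale cover of ${\rm Spec}\,\mathcal O[1/x]$. It is tame along $x=0$, since the function field of that divisor has characteristic zero. Abhyankar's lemma says that $p$ does not divide $e$, a contradiction.

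Hence $E$ is unramified in codimension one. By purity, it defines an \'etale cover of the simply connected space $\CC^{4n}$. This cover is trivial, so all solutions are rational.
\end{proof}

Propositions \ref{prop:bc}, \ref{prop:ca} and \ref{prop:ab} complete the proof of Theorem \ref{thm:main}.

\begin{example}[Cycles]
Let $G$ be the $\ell$-cycle with $\ell\ge4$, and let $u=(3,\dots,3)$. The two admissible orientations are the cyclic ones, so the long face lies in a strong component. Hence the LS discriminant has an irreducible factor that is not a cluster variable of $\Gr(4,5\ell)$. This disproves \cite[Conjecture 12.7]{HMPS} when it is read without the rationality hypothesis.
\end{example}

\begin{example}[Triangulations]
Suppose that every maximal $2$-connected subgraph of $G$ is a triangulated polygon whose dual tree is a path. Then (c) holds for all $u$ and $\sigma$. This covers trees, as well as the Fibonacci triangulations and the chains of triangles in \cite[Sections 8 and 12]{HMPS}. Next, triangulate the hexagon by the diagonals $13,35,15$ and take $u=(2,3,2,3,2,3)$. This graph is one strong component. Exactly two of its $16$ colorings are suns. So exactly $14$ of its $16$ LS discriminants are products of cluster variables.
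\end{example}

\section{Future Directions}\label{sec:future}

Theorem \ref{thm:main} covers every diagram in the Cluster Factorization Conjecture. Two related questions are not answered here.

\begin{enumerate}
\item \textbf{Other planar diagrams.} The degeneration $H_u^\triangle$ requires two external lines at each vertex. We do not treat graphs with interior vertices, or other degenerations. The proof of Proposition \ref{prop:ab} applies whenever the generic solutions are simple in all characteristics. Is (a) equivalent to (b) for all planar diagrams?

\item \textbf{Compatibility.} Our proof gives one cluster torus for each pair of a solution and a vertex. Can a single torus serve all vertices of a given solution? That would organize the factors of $\Delta_\sigma(z)$ into clusters indexed by the leading singularities.
\end{enumerate}

\end{document}
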